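\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Obs}[Theorem]{Observation}
\newtheorem{Con}[Theorem]{Conjecture}
\newtheorem{Q}[Theorem]{Question}

\newcommand{\dg}{\deg^{\circ}}

\begin{document}
\title{Recognizing planar graphs from small cards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-deck of a graph is the multiset of its unlabeled induced subgraphs on $k$ vertices. Bilinski, Kwon and Yu [Journal of Combinatorial Theory B, 2007] answered a question of Bondy and Hemminger by showing that the $(n-1)$-deck determines whether a graph on $n$ vertices is planar. A conjecture of Kelly [Pacific Journal of Mathematics, 1957] predicts that, for every fixed $\ell$ and large $n$, the $(n-\ell)$-deck determines this too. We prove this prediction with a linear threshold: there is an absolute constant $C$ such that the $(n-\ell)$-deck determines planarity whenever $n\geq C\ell$. This is best possible up to the value of $C$.

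The proof adapts a coloring that Zwaneveld used to detect a long cycle that is visible on no card. We obtain the same result for outerplanar graphs and for series-parallel graphs.
\end{abstract}

\section{Introduction}
All graphs in this article are finite and simple. A \textit{$k$-card} of a graph $G$ is an induced subgraph on $k$ vertices, taken up to isomorphism. The \textit{$k$-deck} of $G$ is the multiset of all its $k$-cards. The Reconstruction Conjecture asserts that a graph on $n\geq 3$ vertices is determined by its $(n-1)$-deck. Kelly suggested that smaller cards should also be enough.

\begin{Con}[Kelly \cite{Kelly}, see also Manvel \cite{Manvel}]\label{con kelly}
For every $\ell\geq 1$ there is an $M_\ell$ such that every graph on $n\geq M_\ell$ vertices is determined by its $(n-\ell)$-deck.
\end{Con}

This is open for every $\ell$, and N\'ydl \cite{Nydl} showed that $M_\ell$ cannot be linear in $\ell$. Much of the work on the conjecture therefore treats one property at a time, and asks how large $n$ must be before the $(n-\ell)$-deck determines that property. We refer to Kostochka and West \cite{KW} for a survey.

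Manvel \cite{Manvel} showed that for $n\geq 6$ the $(n-2)$-deck determines whether a graph is connected, acyclic, regular or bipartite. For general $\ell$, Taylor \cite{Taylor} found a linear threshold for the degree sequence. Spinoza and West \cite{SW} found a threshold for connectedness, which Groenland, Johnston, Scott and Tan \cite{GJST} lowered to $n\geq 10\ell$. Kostochka, Nahvi, West and Zirlin \cite{KNWZ} proved that acyclicity is determined when $n\geq 2\ell+1$, unless $(n,\ell)=(5,2)$.

Planarity has been harder. Already the case $\ell=1$ was a long-standing question of Bondy and Hemminger (see \cite{BH,BKY}), until Bilinski, Kwon and Yu \cite{BKY} solved it in 2007. The difficulty is that a non-planar graph, such as a M\"obius ladder, can have only planar cards. As far as we know, the planarity case of Conjecture \ref{con kelly} has remained open for every $\ell\geq 2$. Our main result settles it for all $\ell$.

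\begin{restatable}{Theorem}{mainplanar}\label{thm planar}
There is a constant $C$ such that, for all $\ell\geq 1$ and $n\geq C\ell$, the $(n-\ell)$-deck of a graph on $n$ vertices determines whether it is planar.
\end{restatable}

So a constant fraction of the vertices may be missing from every card. By N\'ydl's result, the graph itself cannot in general be recovered from such a deck. For $\ell\geq 4$ there are a planar and a non-planar graph on $2\ell-2$ vertices with the same $(n-\ell)$-deck (Observation \ref{obs ladders}), so the threshold has the right order. Our proof does not give an explicit value of $C$.

We start from an idea of Zwaneveld \cite{Z}, who recognized trees from an incomplete $(n-1)$-deck. A cycle that is visible on no card must be long, so few vertices lie outside it. She colors the parts of the cycle near large branches red, charges the red vertices to the vertices outside the cycle, and then deletes a vertex that has stayed white. We apply this to a Kuratowski subgraph in place of a cycle, and combine it with an inclusion--exclusion argument. The use of inclusion--exclusion in reconstruction goes back to Lov\'asz \cite{Lovasz} and M\"uller \cite{Muller}. Our way of reading polynomials in edge counts from the deck is close to the moment arguments of \cite{Taylor,GJST}.

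Section 2 outlines the proof, and Section 3 gives the details. In Section 4 we treat two subclasses of the planar graphs. Here a graph is called \textit{series-parallel} if it contains no subdivision of $K_4$.

\begin{restatable}{Theorem}{mainouter}\label{thm outer}
There is a constant $C'$ such that, for all $\ell\geq 1$ and $n\geq C'\ell$, the $(n-\ell)$-deck of a graph on $n$ vertices determines whether it is outerplanar and whether it is series-parallel.
\end{restatable}

\section{Proof overview}
Suppose that a non-planar graph $G$ and a planar graph $H$ have the same $(n-\ell)$-deck, where $\ell$ is much smaller than $n$. Let $K$ be a smallest Kuratowski subgraph of $G$. It is visible on no card, so it misses fewer than $\ell$ vertices. We color the vertices of $K$ red if they are close to a branch vertex or to a component outside $K$. Almost all vertices stay white, and around the white vertices $G$ looks like a path or a ladder.

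Next, we cut $N$ holes in one branch path of $K$, where $N$ is linear in $n$. Let $m$ be the number of deleted vertices and let $F$ be the remaining graph. Then $F$ is also an induced subgraph of $H$, and every copy of $F$ leaves $m$ vertices hidden. If in some copy the hidden vertices form paths that pair up the $2N$ loose ends of the holes, then the branch path is restored and $H$ is not planar.

We want to count such copies, but a card shows at most $m-\ell$ hidden vertices together with $F$. A copy can fail in two ways: the hidden paths can fork, or they can have too few edges. We remove the first kind of failure by inclusion--exclusion. This involves only the hidden vertices that lie in forks, and we use the coloring to show that there are $o(n)$ of these.

We remove the second kind of failure by a polynomial in the number of missing edges. Each factor of this polynomial involves only one hidden vertex. We choose the loose ends to have essentially minimum degree, so that nearly all of them have a hidden neighbor in every copy. Then at most $m-N+o(n)$ edges are missing. In total we never need more than $m-N+o(n)\leq m-\ell$ hidden vertices at once, so the count can be read from the deck.

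\section{Proof of main theorem}\label{sec main}
Throughout this section we assume that Theorem \ref{thm planar} is false. Then there is a sequence of triples $(G,H,\ell)$ with $\ell\geq 1$ and $\ell/n\to 0$, where $G$ is non-planar, $H$ is planar, and both have $n$ vertices and the same $(n-\ell)$-deck. In particular $n\to\infty$, and we assume that $n$ is large. We will pass to a subsequence a few times without changing notation.

The symbols $o(n)$ and $\Omega(n)$ refer to this sequence. Such bounds are always uniform over the subpaths, cliques and copies that a statement ranges over. For vertices $x,y$ on a path $P$, we write $P[x,y]$ for the subpath between them.

\subsection{First observations}
We will use the following form of Kelly's Lemma.

\begin{Lemma}[Kelly \cite{Kelly}, see \cite{KW}]\label{kelly}
If $J$ has at most $n-\ell$ vertices, then $G$ and $H$ have the same number of induced subgraphs isomorphic to $J$.
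\end{Lemma}

As $H$ is planar, this gives the following.

\begin{Obs}\label{obs planar}
We have $e(G)=e(H)\leq 3n$, and every subgraph of $G$ on at most $n-\ell$ vertices is planar.
\end{Obs}

By Kuratowski's theorem, $G$ contains a subdivision of $K_5$ or $K_{3,3}$. Let $K$ be one with as few vertices as possible. It has at most six \textit{branch vertices}, joined by at most ten \textit{branch paths}. Fewer than $\ell$ vertices lie outside $K$, by Observation \ref{obs planar}. Every branch path is induced in $G$, as otherwise we could shorten it.

After passing to a subsequence, there is a constant $\lambda>0$ such that each branch path either has at least $\lambda n$ vertices or has $o(n)$ vertices. We call it \textit{long} or \textit{short} accordingly. At least one branch path is long. We color the following vertices red:
\begin{enumerate}[(R1)]
\item the vertices outside $K$ and the vertices of the short branch paths;
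\item on each branch path, the vertices within distance $\ell$ of an end, measured along the path;
\item for each component $A$ of $G-V(K)$ and each branch path $P$, the vertices of the smallest subpath of $P$ that contains all neighbors of $A$ on $P$.
\end{enumerate}
All other vertices are white. So a white vertex lies on a long branch path, with at least $\ell$ vertices strictly between it and each end.

\begin{Lemma}\label{few red}
The number $r$ of red vertices is $o(n)$.
\end{Lemma}
\begin{proof}
This is clear for (R1) and (R2). A subpath in (R3) has at most $|A|$ inner vertices, since otherwise we could shorten $P$ by rerouting it through $A$. So $A$ accounts for at most $10(|A|+2)\leq 30|A|$ red vertices, and (R3) colors at most $30\ell$ vertices in total.
\end{proof}

A \textit{rung} is an edge of $G$ that is not in $K$ and has two white ends. The next lemma says that the rungs are arranged as in a ladder. Its proof is in the Appendix.

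\begin{restatable}{Lemma}{lemrungs}\label{rungs}
If $G$ has a rung, then $K$ is a subdivision of $K_{3,3}$ and the following hold.
\begin{enumerate}[(i)]
\item The ends of a rung lie on two disjoint branch paths.
\item If two rungs each have an end on a branch path $P$, then their other ends lie on the same branch path.
\item Let $pq$ and $p'q'$ be disjoint rungs with $p,p'$ on a branch path $P$. Then every path in $G$ from an inner vertex of $P[p,p']$ to a vertex of $P$ outside $P[p,p']$ meets $\{p,q,p',q'\}$.
\end{enumerate}
\end{restatable}

Next, we set aside the vertices of large degree. Let $h_t$ be the number of vertices of $G$ of degree at least $t$.

\begin{Lemma}\label{hubs}
There is a positive integer $t=t(n)$ with $th_t=o(n)$ and $t^2r=o(n)$.
\end{Lemma}
\begin{proof}
The sum of $th_t$ over all powers of two $t$ is at most $2\sum_v\deg(v)\leq 12n$. By Lemma \ref{few red}, the number of powers of two below $(n/r)^{1/3}$ tends to infinity. Choose $t$ among these so that $th_t$ is smallest. Then $th_t=o(n)$ and $t^2r\leq n^{2/3}r^{1/3}=o(n)$.
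\end{proof}

We fix this $t$ and call the vertices of degree at least $t$ \textit{hubs}. For each hub we choose $t$ of its neighbors and call them \textit{protected}. There are $o(n)$ hubs and $o(n)$ protected vertices. Let $G^\circ$ be obtained from $G$ by deleting the hubs, and write $\dg(v)$ for the degree of $v$ in $G^\circ$. An edge outside $K$ that is not a rung has a red end, which gives the following.

\begin{Obs}\label{obs other edges}
At most $tr$ edges of $G^\circ$ are neither edges of $K$ nor rungs.
\end{Obs}

All but $o(n)$ vertices are non-hubs that have two non-hub neighbors in $K$. On the other hand, at least $n/7$ vertices of $G$ have degree at most $6$. So after passing to a subsequence, we obtain the following.

\begin{Obs}\label{obs delta}
There is an integer $\delta$ with $2\leq\delta\leq 6$ such that $\Omega(n)$ vertices of $G^\circ$ have $\dg(v)=\delta$, while only $o(n)$ have $\dg(v)<\delta$.
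\end{Obs}

\subsection{Counting copies of a graph with holes}\label{sec count}

\begin{Def}
A \emph{window} is a subpath of a branch path such that
\begin{itemize}
\item it has at least five vertices;
\item it contains no branch vertex, no hub and no protected vertex;
\item its second and its second-to-last vertex have degree $\delta$ in $G^\circ$.
\end{itemize}
These two vertices are its \emph{loose ends}, and the vertices strictly between them form its \emph{hole}.
\end{Def}

In this subsection we fix $N$ pairwise disjoint windows on one branch path $P$. Let $S$ be the union of their holes and let $L$ be the set of their $2N$ loose ends. Put $m=|S|$ and $F=G-S$.

Let $X$ be $G$ or $H$. A \textit{copy} of $F$ in $X$ is an isomorphism $\varphi$ from $F$ onto an induced subgraph of $X$. The $m$ vertices of $X$ outside its image are \textit{hidden}, and they form the set $\Gamma_\varphi$. Let $\Lambda_\varphi$ be the graph on $\Gamma_\varphi\cup\varphi(L)$ whose edges are the edges of $X$ inside this set that have at least one hidden end. The \textit{deficit} of $\varphi$ is
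\[j(\varphi)=m+N-e(\Lambda_\varphi).\]
A \textit{fork} is a set of hidden vertices of one of the following two types:
\begin{enumerate}[(a)]
\item for a hidden vertex $w$ and three of its neighbors in $\Lambda_\varphi$, the set of those of these four vertices that are hidden;
\item for a vertex $w\in\varphi(L)$, a set of two hidden neighbors of $w$.
\end{enumerate}
In both cases we call $w$ the \textit{center} of the fork.

If $\varphi$ has no forks, then in $\Lambda_\varphi$ the hidden vertices have degree at most $2$ and the vertices of $\varphi(L)$ have degree at most $1$. Hence $j(\varphi)\geq 0$, with equality exactly when all these degree bounds are attained. We call $\varphi$ \textit{perfect} if it has no forks and $j(\varphi)=0$. As $P$ is induced, the inclusion of $F$ in $G$ is perfect.

\begin{Lemma}\label{no perfect}
There is no perfect copy of $F$ in $H$.
\end{Lemma}
\begin{proof}
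Suppose that $\varphi$ is one, and let $a$ and $b$ be the ends of $P$. In the union of $\varphi(P-S)$ and $\Lambda_\varphi$, the vertices $\varphi(a)$ and $\varphi(b)$ have degree $1$ and all other vertices have degree $2$. So this union contains a path from $\varphi(a)$ to $\varphi(b)$. Together with the images of the other branch paths, it forms a subdivision of the same graph as $K$. This is impossible in $H$.
\end{proof}

We now give a condition under which the deck forces a perfect copy.

\begin{Lemma}\label{counting}
Let $W\geq 0$ be an integer and let $R$ be an odd positive integer, with $W+R+4\leq m-\ell$. Suppose that every copy of $F$ in $G$ has deficit at most $R$ and has at most $W$ hidden vertices that lie in forks. Then there is a perfect copy of $F$ in $H$.
\end{Lemma}
\begin{proof}
First, we show that every copy $\varphi$ in $H$ also has at most $W$ hidden vertices in forks. If not, then by adding forks one at a time we find a union of forks $T$ with $W<|T|\leq W+4\leq m-\ell$. The subgraph of $H$ induced by $T$ and the image of $\varphi$ has at most $n-\ell$ vertices. By Lemma \ref{kelly} it is isomorphic to an induced subgraph of $G$. This gives a copy in $G$ with more than $W$ hidden vertices in forks, a contradiction.

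Next, let $\varphi$ be a copy in $X\in\{G,H\}$. For $T\subseteq\Gamma_\varphi$, let $\beta(T)$ be the number of edges between $T$ and $\varphi(V(F)\setminus L)$. Since $e(X)=e(F)+e(\Lambda_\varphi)+\beta(\Gamma_\varphi)$ and $e(X)=e(G)$, we have
\[j(\varphi)=\beta(\Gamma_\varphi)-\beta_0,\qquad\text{where }\beta_0=e(G)-e(F)-m-N.\]
Consider the polynomial $\pi(x)=\prod_{i=1}^R(1-x/i)$. It satisfies $\pi(0)=1$ and $\pi(1)=\dots=\pi(R)=0$. As $R$ is odd, $\pi(x)<0$ for $x>R$. For $T\subseteq\Gamma_\varphi$ we define
\[f_\varphi(T)=\begin{cases}\pi(\beta(T)-\beta_0)&\text{if $T$ contains no fork,}\\ 0&\text{otherwise.}\end{cases}\]
Let $\Sigma(X)$ be the sum of $f_\varphi(\Gamma_\varphi)$ over all copies $\varphi$ in $X$. By our assumption on the deficits, $\Sigma(G)$ is the number of perfect copies in $G$, so $\Sigma(G)\geq 1$. In $H$, every copy that is not perfect contributes at most $0$. It therefore suffices to prove that $\Sigma(G)=\Sigma(H)$.

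Let $(x_w)_{w\in\Gamma_\varphi}$ be the indicator vector of $T$. Then
\[f_\varphi(T)=\prod_{\text{forks }Z}\Big(1-\prod_{w\in Z}x_w\Big)\cdot\pi\Big(\sum_{w\in\Gamma_\varphi}\beta(\{w\})\,x_w-\beta_0\Big).\]
We expand this using $x_w^2=x_w$, and write $g_\varphi(T)$ for the coefficient of $\prod_{w\in T}x_w$. Every monomial involves only vertices in forks and at most $R$ other vertices. So $g_\varphi(T)=0$ whenever $|T|>W+R$, and hence
\begin{equation}\label{eq sum}
\Sigma(X)=\sum_{\varphi}\ \sum_{T\subseteq\Gamma_\varphi,\ |T|\leq m-\ell}g_\varphi(T).
\end{equation}
By M\"obius inversion, $g_\varphi(T)=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}f_\varphi(T')$. This number can be computed from $\varphi$ and the subgraph induced by $Y=\varphi(V(F))\cup T$, by the same rule for $G$ and $H$.

Now group the terms of \eqref{eq sum} according to $Y$. Only sets with $|Y|\leq n-\ell$ occur, and the total contribution of $Y$ depends only on the isomorphism type of $X[Y]$. So Lemma \ref{kelly} gives $\Sigma(G)=\Sigma(H)$.
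\end{proof}

The bound on the deficit follows from the definition of a window.

\begin{Lemma}\label{deficit}
Let $\varphi$ be a copy of $F$ in $G$. Then $\varphi$ permutes the hubs, and all but $o(n)$ vertices of $\varphi(L)$ have a hidden neighbor. In particular, $j(\varphi)\leq m-N+o(n)$.
\end{Lemma}
\begin{proof}
The set $S$ contains no hub and no protected vertex. So every hub has degree at least $t$ in $F$ and is mapped to a hub. As $\varphi$ is injective, it permutes the hubs.

A loose end $u$ has a neighbor in $S$, so it has at most $\delta-1$ non-hub neighbors in $F$. If $\varphi(u)$ has no hidden neighbor, then it follows that $\dg(\varphi(u))<\delta$. By Observation \ref{obs delta} this happens for only $o(n)$ loose ends. Hence $e(\Lambda_\varphi)\geq 2N-o(n)$.
\end{proof}

In particular, for a copy in $G$ no hub is hidden, and $\Lambda_\varphi$ is a subgraph of $G^\circ$.

\subsection{Bounding the number of forks}
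We call a family of pairwise disjoint windows on one branch path \textit{good} if it has $\Omega(n)$ members and every copy of the corresponding graph $F$ in $G$ has $o(n)$ hidden vertices in forks. In this subsection we show that a good family exists.

An inner vertex of a branch path is \textit{plain} if this vertex and its two neighbors on the path are non-hubs of degree $2$ in $G^\circ$. After passing to a subsequence, the number of plain vertices is either $\Omega(n)$ or $o(n)$. In the first case we only have to count edges.

\begin{Lemma}\label{case one}
If there are $\Omega(n)$ plain vertices, then there is a good family.
\end{Lemma}
\begin{proof}
In this case $\delta=2$, and all but $o(n)$ plain vertices are the middle vertex of a window on five vertices. We choose $N=\Omega(n)$ such windows that are pairwise disjoint and lie on one branch path. Then $m=N$, and exactly $2N$ edges of $G^\circ$ meet $S$.

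Let $\varphi$ be a copy of $F$ in $G$. As $\varphi$ permutes the hubs, $G^\circ-\Gamma_\varphi$ is isomorphic to $G^\circ-S$. So exactly $2N$ edges of $G^\circ$ meet $\Gamma_\varphi$. For each vertex of $\varphi(L)$ with a hidden neighbor, we select one edge from it to a hidden vertex. By Lemma \ref{deficit}, only $o(n)$ of the $2N$ edges are not selected.

A vertex of $\varphi(L)$ with $k\geq 2$ hidden neighbors is incident with $k-1\geq k/2$ of these unselected edges. So the forks of type (b) cover $o(n)$ vertices.

Edges between two hidden vertices are never selected. Hence
\[\sum_{w\in\Gamma_\varphi}\big(\dg(w)-2\big)=e(G[\Gamma_\varphi])=o(n).\]
Only $o(n)$ terms of this sum are negative, and each is at least $-2$. So the positive terms also add up to $o(n)$. The center $w$ of a fork of type (a) has $\dg(w)\geq 3$, and its forks cover at most $\dg(w)+1\leq 4(\dg(w)-2)$ vertices. So these forks cover $o(n)$ vertices as well.
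\end{proof}

For the rest of this subsection we assume that there are $o(n)$ plain vertices. Then there are rungs everywhere.

\begin{Lemma}\label{many rungs}
There is a $\theta=o(n)$ such that every subpath of a branch path with $s$ vertices contains at least $s/3-\theta$ vertices that are incident with a rung of $G^\circ$.
\end{Lemma}
\begin{proof}
Take $\lfloor s/3\rfloor$ disjoint triples of consecutive vertices on the subpath. We discard each triple that contains a plain vertex, a branch vertex, a hub, a neighbor in $K$ of a hub, or an end of an edge counted in Observation \ref{obs other edges}. This discards $o(n)$ triples. In each remaining triple all vertices have degree at least $2$ in $G^\circ$, and the middle one is not plain. So one of them has degree at least $3$ in $G^\circ$, and it is incident with a rung of $G^\circ$.
\end{proof}

In particular $G$ has a rung, so $K$ is a subdivision of $K_{3,3}$.

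We split the interiors of the branch paths into a bounded number of subpaths with at most $\lambda n/100$ vertices each. By Observation \ref{obs delta}, one of these subpaths contains $\Omega(n)$ vertices of degree $\delta$ in $G^\circ$. Call it $P^*$, and let $P$ be its branch path. We list these vertices along $P^*$ and divide them into consecutive groups of five. For each group $x_1,\dots,x_5$, we take the subpath of $P^*$ from the predecessor of $x_2$ to the successor of $x_4$. These subpaths are disjoint, and all but $o(n)$ of them are windows.

We fix this family of $N=\Omega(n)$ windows and use the notation of Section \ref{sec count}. We also put $F_0=G-V(P^*)$, which is an induced subgraph of $F$. The next two lemmas show that a copy of $F_0$ cannot miss both ends of a rung, because the ladder would then have a long dead end.

\begin{Lemma}\label{robust}
Let $Z$ be a clique of at most two white vertices in $F_0$. Then one component of $F_0-Z$ contains all but $o(n)$ of its vertices.
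\end{Lemma}
\begin{proof}
The set $Z$ contains no branch vertex. If it has two vertices, then they are consecutive on a branch path or they are the ends of a rung. By Lemma \ref{rungs}(i), $Z$ meets at most two branch paths, and if it meets two, then they are disjoint.

The only edge cuts of $K_{3,3}$ with at most three edges are the stars. So $K_{3,3}$ stays connected when we delete the edges that correspond to $P$ and to the paths met by $Z$. Hence all branch vertices lie in one component $D$ of $K-V(P^*)-Z$. Every other component is a subpath of $P$ between $P^*$ and $Z$, and there is at most one such subpath $P'$.

If $P'$ has at most $3\theta+6t$ vertices, then $D$ misses only $o(n)$ vertices of $F_0-Z$. Otherwise, Lemma \ref{many rungs} gives more than $2t$ rungs of $G^\circ$ with an end on $P'$. At most $2t$ of them meet $Z$, so one of them joins $P'$ to $D$. In that case one component of $F_0-Z$ contains all its vertices in $K$.
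\end{proof}

\begin{Lemma}\label{no hidden rung}
Let $\varphi$ be a copy of $F$ in $G$, and let $U=V(G)\setminus\varphi(V(F_0))$. Then no rung has both ends in $U$.
\end{Lemma}
\begin{proof}
Suppose that $pq$ is such a rung, and let $P_1$ be the branch path that contains $p$. As $p$ is white, $P_1$ is long. So on one side of $p$ we can choose three consecutive disjoint subpaths $A_1,A_2,A_3$ of $P_1$, in order of increasing distance from $p$, with at least $\lambda n/10$ vertices each.

By Lemma \ref{many rungs}, there are $\Omega(n)$ rungs of $G^\circ$ with an end on $A_2$. At most $t(r+1)=o(n)$ of them contain $q$ or the image of a red vertex of $F_0$. Let $p'q'$ be one of the others, with $p'$ on $A_2$. Let $Z$ be the set of vertices of $F_0$ that are mapped to $p'$ or $q'$. Then $Z$ is a clique of at most two white vertices.

By Lemma \ref{rungs}(iii), the set $\{p,q,p',q'\}$ separates $A_1$ from $A_3$ in $G$. Since $p,q\in U$, it follows that $Z$ separates the preimages of $A_1$ and $A_3$ in $F_0$. As $|U|=|V(P^*)|\leq\lambda n/100$, both preimages have $\Omega(n)$ vertices. This contradicts Lemma \ref{robust}.
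\end{proof}

\begin{Lemma}\label{case two}
If there are $o(n)$ plain vertices, then there is a good family.
\end{Lemma}
\begin{proof}
We show that the family chosen above is good. Let $\varphi$ and $U$ be as in Lemma \ref{no hidden rung}. The set $U$ contains all hidden vertices and the images of all vertices of $P^*-S$.

We claim that the center of a fork has degree at least $3$ in the subgraph of $G^\circ$ induced by $U$. For type (a), this holds because $\Lambda_\varphi$ is contained in that subgraph. For type (b), the center is $\varphi(u)$ for a loose end $u$. It has two hidden neighbors, and it is also adjacent to $\varphi(u')$, where $u'$ is the first or last vertex of the window of $u$. As $u'$ lies on $P^*$ and is not a hub, the claim follows.

So every center is a branch vertex or is incident with an edge of $G^\circ$ inside $U$ that is not in $K$. By Lemma \ref{no hidden rung}, such an edge is not a rung. By Observation \ref{obs other edges}, there are thus at most $2tr+6$ centers. The forks with a given center cover at most $t$ vertices, and $t(2tr+6)=o(n)$ by Lemma \ref{hubs}.
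\end{proof}

\subsection{Proof of the main theorem}

\mainplanar*
\begin{proof}
Suppose not, and take $G$, $H$ and $\ell$ as at the start of this section. By Lemmas \ref{case one} and \ref{case two}, there is a good family of $N=\Omega(n)$ windows. So there is an integer $W=o(n)$ such that every copy of $F$ in $G$ has at most $W$ hidden vertices in forks. By Lemma \ref{deficit}, there is an odd positive integer $R=m-N+o(n)$ such that every copy of $F$ in $G$ has deficit at most $R$. Since $\ell=o(n)$ and $N=\Omega(n)$, we have
\[W+R+4=m-N+o(n)\leq m-\ell.\]
So Lemma \ref{counting} gives a perfect copy of $F$ in $H$, which contradicts Lemma \ref{no perfect}.
\end{proof}

The familiar pair of a prism and a M\"obius ladder shows that the threshold cannot be sublinear.

\begin{Obs}\label{obs ladders}
For every $\ell\geq 4$, there are a planar and a non-planar graph on $n=2\ell-2$ vertices with the same $(n-\ell)$-deck.
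\end{Obs}
\begin{proof}
Let $s=\ell-1$. Take two paths $x_1\dots x_s$ and $y_1\dots y_s$, together with all edges $x_iy_i$. Adding $x_sx_1$ and $y_sy_1$ gives the prism, which is planar. Adding $x_sy_1$ and $y_sx_1$ instead gives the M\"obius ladder, which is not planar as $s\geq 3$.

A set $A$ of $n-\ell=s-1$ vertices misses some pair $\{x_i,y_i\}$. Take the least such $i$, and let $A'$ be obtained from $A$ by exchanging $x_k$ and $y_k$ for all $k>i$. The map $A\mapsto A'$ is a bijection. The subgraph of the prism induced by $A$ is isomorphic to the subgraph of the M\"obius ladder induced by $A'$, so the decks agree.
\end{proof}

\section{Recognition of outerplanar and series-parallel graphs}
Outerplanarity reduces directly to planarity. For series-parallel graphs we repeat the argument of the previous section, which becomes shorter because there are no rungs.

\mainouter*
\begin{proof}
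We start with outerplanarity. Let $G^+$ be obtained from $G$ by adding one vertex adjacent to all others. Then $G$ is outerplanar if and only if $G^+$ is planar. The $(n-\ell)$-deck of $G^+$ is determined by the $(n-\ell)$-deck and the $(n-\ell-1)$-deck of $G$. By Kelly's Lemma, it is thus determined by the first of these alone. If $n\geq 2C\ell$, then $n+1\geq C(\ell+1)$, so Theorem \ref{thm planar} applies to $G^+$ with $\ell+1$ in place of $\ell$.

Now suppose that the statement for series-parallel graphs fails. Then there is a sequence of pairs with the same $(n-\ell)$-deck and $\ell=o(n)$, in which $G$ contains a subdivision of $K_4$ and $H$ does not. Let $K$ be such a subdivision in $G$ with as few vertices as possible. Again $e(G)=e(H)\leq 3n$, and fewer than $\ell$ vertices lie outside $K$. So all definitions and results of Section \ref{sec main} up to and including Lemma \ref{many rungs} carry over with the same proofs, except for Lemma \ref{rungs}, which is not used in them.

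We claim that $G$ has no rung. Suppose that $pq$ is one, with $p$ on the branch path $P$ and $q$ on the branch path $Q$. Then $P\neq Q$. If $P$ and $Q$ share an end $a$, then we add $pq$ to $K$ and delete the inner vertices of $Q[a,q]$. This gives a smaller subdivision of $K_4$, with $p$ in the role of $a$. If $P$ and $Q$ are disjoint, then $K+pq$ is a subdivision of $K_{3,3}$. Deleting the vertices strictly between $p$ and one end of $P$ again leaves a smaller subdivision of $K_4$. Both cases contradict the choice of $K$.

Applying Lemma \ref{many rungs} to a long branch path, we see that the number of plain vertices is not $o(n)$. So Lemma \ref{case one} gives a good family, and we reach a contradiction as in the proof of Theorem \ref{thm planar}.
\end{proof}

\section{Discussion}
We have shown that a Kuratowski subgraph can be detected from the deck even when it is too large to be seen on any card. The coloring tells us that such a graph consists almost entirely of paths and ladders. Holes between vertices of minimum degree then save enough hidden vertices to decide whether a branch path closes up.

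The counting argument of Section \ref{sec count} does not depend on which graph $K$ subdivides. The special structure of $K_5$ and $K_{3,3}$ is needed only to bound the forks when there are many rungs. For larger forbidden graphs, three or more branch paths can run side by side, and we do not know how to bound the forks in that case. We expect nonetheless that the result extends.

\begin{Con}
For every proper minor-closed class $\mathcal{M}$ there is a constant $C_{\mathcal{M}}$ such that, for $n\geq C_{\mathcal{M}}\ell$, the $(n-\ell)$-deck of a graph on $n$ vertices determines whether it belongs to $\mathcal{M}$.
\end{Con}

We have made no attempt to compute $C$, and our method is unlikely to give the right value. We know of no example that is essentially better than Observation \ref{obs ladders}.

\begin{Q}
Is planarity determined by the $(n-\ell)$-deck whenever $n\geq 2\ell+O(1)$?
\end{Q}

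Finally, our proof relies on Kelly's Lemma, which is not available for the incomplete decks of \cite{Z}. Ivanov \cite{Ivanov} recently showed that non-isomorphic graphs can share an arbitrarily large fraction of their $(n-1)$-cards. This does not rule out a positive answer to the following question.

\begin{Q}
Is there an $\varepsilon>0$ such that any $(1-\varepsilon)n$ cards of the $(n-1)$-deck determine whether a large graph on $n$ vertices is planar?
\end{Q}

\appendix
\section{Deferred proofs}
We prove the structural lemma from Section \ref{sec main}. We write $K_{xy}$ for the branch path between the branch vertices $x$ and $y$. Recall that at least $\ell\geq 1$ vertices lie strictly between a white vertex and each end of its branch path.

\lemrungs*
\begin{proof}
Let $pq$ be a rung, with $p$ on the branch path $P$ and $q$ on the branch path $Q$. As branch paths are induced, $P\neq Q$.

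Suppose first that $K$ is a subdivision of $K_5$, with branch vertices $v_1,\dots,v_5$ and $P=K_{v_1v_2}$. By symmetry, $Q$ is $K_{v_1v_3}$ or $K_{v_3v_4}$. In the first case, $K+pq$ contains a subdivision of $K_{3,3}$ with classes $\{p,v_4,v_5\}$ and $\{v_1,v_2,v_3\}$ that avoids the inner vertices of $Q[v_1,q]$. In the second case, it contains one with classes $\{v_1,v_2,q\}$ and $\{v_3,v_4,p\}$ that avoids $v_5$. Both contradict the choice of $K$. So $K$ is a subdivision of $K_{3,3}$. We name its classes $\{a,c,e\}$ and $\{b,d,f\}$, with $P=K_{ab}$.

\medskip
(i) Suppose that $P$ and $Q$ share an end, say $a$. Adding $pq$ to $K$ and deleting the inner vertices of $Q[a,q]$ gives a smaller subdivision of $K_{3,3}$, with $p$ in the role of $a$. This is a contradiction.

\medskip
(ii) Let $pq$ and $p'q'$ be rungs with $p,p'$ on $P$, and let $Q$ and $Q'$ be the branch paths of $q$ and $q'$. By (i), these are among $K_{cd},K_{cf},K_{ed},K_{ef}$. Let $K'$ be obtained from $K$ by deleting the inner vertices of $P$. Then $K'$ is a subdivision of $K_4$ with branch vertices $c,d,e,f$. The vertex $a$ subdivides the edge $df$, and $b$ subdivides the edge $ce$.

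The union of $K'$, $P[a,p]$, $P[a,p']$ and the two rungs misses at least $\ell$ vertices of $P$. So it is planar by Observation \ref{obs planar}. In a plane drawing of it, the part added to $K'$ lies in a single face of $K'$, whose boundary contains $a$, $q$ and $q'$. The two faces at $a$ are bounded by the subdivided triangles $cdf$ and $edf$. Hence $Q$ and $Q'$ have the same end in $\{c,e\}$. The same argument from $b$ shows that they have the same end in $\{d,f\}$. So $Q=Q'$.

\medskip
(iii) By (ii) we may assume that $q$ and $q'$ lie on $Q=K_{dc}$, and that $a,p,p',b$ occur in this order on $P$. We claim that $d,q,q',c$ occur in this order on $Q$. If not, then the cycle $P\cup K_{bc}\cup Q\cup K_{da}$ passes through $a,p,p',c,q,q'$ in this order. Together with the three paths $K_{af}\cup K_{fc}$, $pq$ and $p'q'$, it forms a subdivision of $K_{3,3}$ on a subset of $V(K)\setminus\{e\}$. This contradicts the choice of $K$.

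Let $D$ be the cycle formed by $P[p,p']$, $Q[q,q']$ and the two rungs, and let $Y=V(D)\setminus\{p,q,p',q'\}$. If (iii) fails, then there is a path $P_0$ from a vertex $u\in Y$ to a vertex $v\in V(K)\setminus V(D)$ with no inner vertex in $K$. Exchanging $a$ with $d$, $b$ with $c$ and $e$ with $f$ exchanges the roles of $P$ and $Q$. So we may assume that $u$ lies on $P$.

Suppose that $v$ lies on $P$ as well. Then $p$ or $p'$ lies between $u$ and $v$. As $P$ is induced, $P_0$ passes through a component of $G-V(K)$. But then $p$ or $p'$ is red by (R3). So $v$ does not lie on $P$.

Let $M$ be obtained from $K+pq+p'q'$ by deleting the inner vertices of $P[a,p]$. The graph $M\cup P_0$ misses at least $\ell$ vertices, so it has a plane drawing. Consider the cycle
\[D'=P[p,b]\cup K_{be}\cup K_{ed}\cup Q[d,q]\cup qp.\]
Both $D$ and $D'$ are induced cycles of $M$, and both $M-V(D)$ and $M-V(D')$ are connected. So $D$ and $D'$ bound faces of $M$. They both contain $u$, which has degree $2$ in $M$, so these are the only faces at $u$. The path $P_0$ runs through one of them, and hence $v$ lies on $D$ or $D'$. As $v$ lies on neither $D$ nor $P$, it lies on
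\[K_{be}\cup K_{ed}\cup Q[d,q].\]
By the symmetric argument, in which we delete the inner vertices of $P[p',b]$ instead, $v$ also lies on
\[K_{af}\cup K_{fc}\cup Q[c,q'].\]
These two paths are disjoint, a contradiction.
\end{proof}

\end{document}
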